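\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{result}[theorem]{Result}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esc}{\mathcal{E}}

\begin{document}

\title{Fekete's theorem and one escaping conjugate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fekete, only finitely many algebraic integers have all their
conjugates close to a given compact set of capacity $c<1$. For symmetric sets
with $c>0$, Levenberg and Londhe found algebraic integers with most of their
conjugates close to the set and with relative heights tending to $-\log c$.
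We give a short proof of their theorem by rounding the coefficients of a
polynomial built from Fekete points. Only one conjugate fails to approach the
set. We also give a short proof of their inequalities for limiting
distributions.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Consider a compact set $\Sigma\subset\C$. For $n\geq 2$, its
\textit{$n$-th diameter} is
\begin{equation}\label{E:diameter}
d_n:=\max_{\xi_1,\dots,\xi_n\in\Sigma}\ \prod_{i<j}|\xi_i-\xi_j|^{\frac{2}{n(n-1)}},
\end{equation}
and points at which the maximum is attained are called \textit{Fekete points}.
The numbers $d_n$ decrease to the logarithmic capacity $c(\Sigma)$. Whether
complete sets of conjugate algebraic integers can gather near $\Sigma$ depends
on how this limit compares with $1$.

\begin{result}[Fekete \cite{Fek}; Fekete--Szeg\H{o} \cite{FS}]\label{R:FS}
Suppose that the compact set $\Sigma$ is invariant under complex conjugation.
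Then $c(\Sigma)<1$ if and only if some neighborhood of $\Sigma$ contains only
finitely many complete sets of conjugate algebraic integers.
\end{result}

When $c(\Sigma)<1$, then, some conjugates must stay away from $\Sigma$, and a
height introduced by Rumely \cite{Rum} measures how far. Suppose that
$c(\Sigma)>0$, write $\mu_\Sigma$ for the equilibrium measure of $\Sigma$, and
let
\begin{equation}\label{E:green}
g(z):=\int\log|z-w|\,d\mu_\Sigma(w)-\log c(\Sigma),\qquad z\in\C,
\end{equation}
be the Green's function with pole at $\infty$. For an algebraic number
$\alpha$, let $\Conj(\alpha)$ be the set of roots, and $b_\alpha$ the leading
coefficient, of its minimal polynomial over $\Z$. The \textit{height of
$\alpha$ relative to $\Sigma$} is
\[
h_\Sigma(\alpha):=\frac{1}{\deg\alpha}\Big(\log|b_\alpha|
+\sum_{x\in\Conj(\alpha)}g(x)\Big).
\]
For the unit circle, $g(z)=\log^+|z|$ and we recover the Weil height
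$h(\alpha)$.
\smallskip

The main theorem of Levenberg and Londhe \cite[Theorem~1.3]{LL} is the
following statement without its last sentence. No regularity of $\Sigma$ is
assumed, and $\C\setminus\Sigma$ may be disconnected.

\begin{theorem}\label{T:existence}
Suppose that $\Sigma\subset\C$ is compact, invariant under complex conjugation,
and of capacity $0<c(\Sigma)<1$. Then there are distinct algebraic integers
$\alpha_n$ such that, as $n\to\infty$,
\begin{equation}\label{E:main}
h_\Sigma(\alpha_n)\longrightarrow-\log c(\Sigma)
\qquad\text{and}\qquad
\frac{\sharp(\Conj(\alpha_n)\cap U)}{\deg\alpha_n}\longrightarrow 1
\end{equation}
for every neighborhood $U$ of $\Sigma$. More precisely, one can arrange that,
for all large $n$, the degree of $\alpha_n$ is $2n+1$ and all but one of its
conjugates lie within distance $n^{-2}$ of $\Sigma$.
\end{theorem}

By Result~\ref{R:FS}, the exceptional conjugate cannot be avoided. The proof in
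\cite{LL} enlarges $\Sigma$ to sets of capacity exactly $1$ by adding pieces of
distant level curves of $g$. It applies the Fekete--Szeg\H{o} half of
Result~\ref{R:FS} and Pritsker's equidistribution theorem \cite{Pr11} to each
enlarged set, finds the mass of the added piece from a Dirichlet problem, and
ends with a diagonal argument.

Our proof needs none of these steps. We take Fekete points $\xi_1,\dots,\xi_n$
of $\Sigma$ and write down the real polynomial
\[
\big(z-n^7c(\Sigma)^{-2n}\big)\prod_{j=1}^n(z-\xi_j)(z-\bar\xi_j).
\]
Because $c(\Sigma)<1$, it can be rounded to a monic Eisenstein polynomial with
an error that is bounded near $\Sigma$, uniformly in $n$. The first factor is
so large that this error hardly moves the $2n$ roots in $\Sigma$, and the
remaining root accounts for the height. From potential theory we use only
that $g\geq0$ and that $d_n$ decreases to $c(\Sigma)$.
\smallskip

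The second theorem of \cite{LL} concerns limits of the probability measures
$\mu_n$ that give equal mass to the conjugates of $\alpha_n$. It involves the
\textit{escape rate}
\[
\esc:=\lim_{r\to\infty}\ \liminf_{n\to\infty}\int_{|z|\geq r}g\,d\mu_n .
\]
We include a short proof of this theorem too. It is independent of the proof
of Theorem~\ref{T:existence}.

\begin{theorem}[{\cite[Theorem~1.4]{LL}}]\label{T:limiting}
Suppose that $\Sigma$ is compact with $c(\Sigma)>0$, and that $\alpha_n$ are
algebraic numbers with $\deg\alpha_n\to\infty$ and $h_\Sigma(\alpha_n)$
bounded. Assume that $\log|b_{\alpha_n}|/\deg\alpha_n\to B$ and that $\mu_n$
tends weak* to a probability measure $\mu$. Then $\log^+|z|$ is
$\mu$-integrable, every nonconstant $Q\in\Z[z]$ satisfies
\[
\frac{1}{\deg Q}\int\log|Q|\,d\mu\geq-B-\esc,
\]
and
\[
I(\mu):=\iint\log\frac{1}{|z-w|}\,d\mu(z)\,d\mu(w)\leq2(B+\esc).
\]
\end{theorem}
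\medskip

\noindent{\bf Remarks on earlier work:}
The idea of giving up one conjugate in order to place all the others is due to
Motzkin \cite{Mot}. As observed in \cite{LL}, his theorem yields the second
limit in \eqref{E:main}. Our contribution is a construction in which the last
conjugate has the size needed for the first limit as well.

The tools are classical. Rounding coefficients against a triangular family of
small polynomials goes back to Kakeya \cite{Kak}, Fekete \cite{Fek} and Okada
\cite{Oka}; see also \cite{Fer}. Rounding also occurs in the proof of the
Fekete--Szeg\H{o} theorem. That proof must first construct a suitable
lemniscate and then pass to a high power of a rational polynomial to make its
top coefficients integral, and neither step arises here. Building Eisenstein's
criterion into the rounding is a device used, among others, by Smith
\cite{Smi} and by Orloski and Sardari \cite{OS}. The lower bound in
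Lemma~\ref{L:fekete} is a standard interpolation estimate in the manner of
Leja. The papers \cite{Smi,OS}, and more recently those of Burgos Gil,
Menares, Qu and Sombra \cite{BMQS} and of Qu and Yang \cite{QY}, prove far more
general existence theorems for algebraic integers with a prescribed
distribution; the last of these also allows escaping conjugates to contribute
to the height. Those theorems lie much deeper, and we do not use them.
\medskip

Section~\ref{S:prelim} contains two lemmas, from which
Theorem~\ref{T:existence} is deduced in Section~\ref{S:existence}.
Theorem~\ref{T:limiting} is proved in Section~\ref{S:limiting}. In
Section~\ref{S:further} we test two questions from \cite{LL} on a circle.

\section{Preliminaries}\label{S:prelim}

In this section and the next, $\Sigma$ is as in Theorem~\ref{T:existence}. We
write $c:=c(\Sigma)$ and $\|P\|:=\max_\Sigma|P|$. Roots are counted with
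multiplicity.

\subsection{Potential theory}
We quote two textbook facts: Frostman's inequality, and the equality of
transfinite diameter and capacity.

\begin{result}[Theorems~3.3.4 and~5.5.2 of \cite{Ran}]\label{R:textbook}
For any compact set of positive capacity, $g\geq0$ everywhere on $\C$, and the
sequence $\{d_n\}$ is nonincreasing and converges to the capacity.
\end{result}

Summing \eqref{E:green} over the roots of a monic polynomial $P\in\C[z]$ of
degree $N$ gives
\begin{equation}\label{E:jensen}
0\leq\sum_{P(x)=0}g(x)=\int\log|P|\,d\mu_\Sigma-N\log c\leq\log\|P\|-N\log c .
\end{equation}
In particular, $\|P\|\geq c^N$.
\smallskip

For each $n\geq2$ choose Fekete points $\xi_1,\dots,\xi_n$. They are distinct,
since $d_n\geq c>0$. Put
\[
Q_n(z):=\prod_{j=1}^n(z-\xi_j)(z-\bar\xi_j)\in\R[z],
\]
and let $Z_n\subset\Sigma$ be the set of roots of $Q_n$.

\begin{lemma}\label{L:fekete}
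We have $\|Q_n\|\leq d_n^{2n}$, and
$|Q_n(z)|\geq n^{-2}c^{2n}\dist(z,Z_n)^2$ for all $z\in\C$.
\end{lemma}

\begin{proof}
Let $F(z):=\prod_j(z-\xi_j)$. Adjoining a point $z\in\Sigma$ to the Fekete
points gives
\[
|F(z)|\,d_n^{n(n-1)/2}\leq d_{n+1}^{n(n+1)/2}\leq d_n^{n(n+1)/2},
\]
so $\|F\|\leq d_n^n$. Moving $\xi_j$ within $\Sigma$ cannot increase the
product in \eqref{E:diameter}, so the monic polynomial $F(z)/(z-\xi_j)$ attains
its norm at $\xi_j$. Hence $|F'(\xi_j)|\geq c^{n-1}\geq c^n$ by
\eqref{E:jensen}. For $z\notin Z_n$, partial fractions now give
\[
\frac{1}{|F(z)|}=\Big|\sum_{j=1}^n\frac{1}{F'(\xi_j)(z-\xi_j)}\Big|
\leq\frac{n}{c^n\dist(z,Z_n)} .
\]
Both claims follow, because $|Q_n(z)|=|F(z)|\,|F(\bar z)|$ and the sets
$\Sigma$ and $Z_n$ are invariant under conjugation.
\end{proof}

\subsection{Rounding polynomials}
In the next lemma, it is essential that $W$ and $C$ do not depend on $R$ or on
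its degree.

\begin{lemma}\label{L:round}
There are a bounded open set $W\supset\Sigma$ and a constant $C$ with the
following property. For every nonconstant monic $R\in\R[z]$ there is a monic
irreducible $P\in\Z[z]$ of the same degree such that $|P-R|\leq C$ on $W$, and
such that the sums of the roots of $P$ and of $R$ differ by at most $2$.
\end{lemma}

\begin{proof}
As $c<1$, we can fix $m$ with $d_m<1$, and then $\theta$ with
$\|Q_m\|<\theta<1$. Let $W:=\{|Q_m|<\theta\}$. For $k=2mi+j$ with $i\geq0$ and
$0\leq j<2m$, the polynomial $T_k(z):=z^jQ_m(z)^i$ is real and monic of degree
$k$. On $W$,
\[
2\sum_{k\geq0}|T_k|\leq\frac{2}{1-\theta}\,\sup_{z\in W}\sum_{j=0}^{2m-1}|z|^j=:C .
\]
Let $N:=\deg R$. Adding $t_kT_k$ to a polynomial changes the coefficient of
$z^k$ by $t_k$ and leaves the higher coefficients alone. We can therefore
choose $t_{N-1},\dots,t_0\in[-2,2]$, in this order, so that every non-leading
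coefficient of
\[
P:=R+t_{N-1}T_{N-1}+\dots+t_0T_0
\]
lies in $2+4\Z$. Then $P$ is irreducible by Eisenstein's criterion,
$|P-R|\leq C$ on $W$, and the sums of the roots differ by $|t_{N-1}|\leq2$.
\end{proof}

We shall use Rouch\'e's theorem in this form: if $P$ and $R$ are monic of the
same degree and $|P-R|<|R|$ on the boundary of a bounded open set $D$, then
they have equally many roots in $D$. No smoothness of $\partial D$ is needed,
since the roots of $R+t(P-R)$ move continuously with $t\in[0,1]$ and never meet
$\partial D$.

\section{Proof of Theorem~\ref{T:existence}}\label{S:existence}

For $n\geq2$, set
\[
A_n:=n^7c^{-2n}\qquad\text{and}\qquad R_n(z):=(z-A_n)\,Q_n(z).
\]
Let $P_n$ be the polynomial that Lemma~\ref{L:round} provides for $R_n$, and
let $\alpha_n$ be a root of $P_n$. It is an algebraic integer of degree $2n+1$,
so the $\alpha_n$ are distinct.
\smallskip

We first locate the conjugates. Let $D_n:=\{z:\dist(z,Z_n)<n^{-2}\}$. Take $n$
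so large that $\overline{D_n}\subset W$, that $|z|\leq A_n/2$ on $W$, and that
$n>2C$. By Lemma~\ref{L:fekete},
\begin{equation}\label{E:rouche}
|R_n|\geq\frac{A_n}{2}\cdot\frac{c^{2n}}{n^6}=\frac n2>C\geq|P_n-R_n|
\qquad\text{on }\partial D_n .
\end{equation}
By Rouch\'e's theorem, $P_n$ has exactly $2n$ roots in $D_n$. Thus all but one
of the conjugates of $\alpha_n$ lie within $n^{-2}$ of $\Sigma$, which gives
the second limit in \eqref{E:main}.
\smallskip

We now compute the height. Let $\beta_n$ be the remaining root of $P_n$.
Comparing the sums of the roots of $P_n$ and $R_n$, we find
$\beta_n=A_n+O(n)$. Since $g(z)=\log|z|+O(1)$ as $z\to\infty$ by
\eqref{E:green},
\[
g(\beta_n)=\log A_n+O(1)=-2n\log c+o(n).
\]
On the other hand, Lemma~\ref{L:fekete} and $d_n\to c$ give
\[
\|P_n\|\leq2A_n\|Q_n\|+C\leq2n^7(d_n/c)^{2n}+C=e^{o(n)} .
\]
Finally, by $g\geq0$ and \eqref{E:jensen},
\[
\frac{g(\beta_n)}{2n+1}\leq h_\Sigma(\alpha_n)\leq\frac{\log\|P_n\|}{2n+1}-\log c .
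\]
The left side tends to $-\log c$, and the right side is at most
$-\log c+o(1)$. Hence $h_\Sigma(\alpha_n)\to-\log c$. \qed

\begin{remark}
In \cite[Remark~3.1]{LL} it is shown that one may also require
$\mu_n\to\mu_\Sigma$. Our sequence has this property. Each component of $D_n$
is a union of at most $2n$ disks of radius $n^{-2}$, so its diameter is at most
$4/n$. Applying \eqref{E:rouche} to each component, we match the roots of $P_n$
other than $\beta_n$ with the roots of $Q_n$, so that matched roots are at most
$4/n$ apart. The roots of $Q_n$ form two systems of Fekete points, and Fekete
points are asymptotically distributed according to $\mu_\Sigma$
\cite[Theorem~III.1.3]{ST}.
\end{remark}

\section{Proof of Theorem~\ref{T:limiting}}\label{S:limiting}

The arithmetic input is the usual one: resultants are integers, as in
\cite{Ser,LL}, and so are discriminants, as in \cite{Rum,Pr11}. We avoid the
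cut-off functions of \cite{LL} by adding $\ell(z):=\log^+|z|$ to the
integrands, which makes them bounded below. This normalization is familiar from
adelic equidistribution theory; see, for instance, \cite{BR}.
\smallskip

By \eqref{E:green} and $g\geq0$, the difference $g-\ell$ is bounded on $\C$.
So the Weil heights $h(\alpha_n)$ are bounded, and consequently
$\mu_n(\{|z|\geq r\})=O(1/\log r)$ uniformly in $n$. Put
$H:=\liminf_nh(\alpha_n)$. For all but countably many $r\geq2$ the circle
$|z|=r$ has $\mu$-measure zero, and splitting $\int\ell\,d\mu_n$ along such a
circle gives
\[
H=B+\int_{|z|<r}\ell\,d\mu+\liminf_{n\to\infty}\int_{|z|\geq r}g\,d\mu_n
+O(1/\log r).
\]
Letting $r\to\infty$, we see that $\ell$ is $\mu$-integrable and
\begin{equation}\label{E:split}
H=B+\esc+\int\ell\,d\mu .
\end{equation}

Let $Q\in\Z[z]$ have degree $q\geq1$. The function $f:=\ell-q^{-1}\log|Q|$ is
lower semicontinuous and bounded below. Once $\deg\alpha_n>q$, the resultant
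$b_{\alpha_n}^q\prod_{x\in\Conj(\alpha_n)}Q(x)$ is a nonzero integer, so
$\int f\,d\mu_n\leq h(\alpha_n)$. Therefore $\int f\,d\mu\leq H$. By
\eqref{E:split}, this is the first inequality.
\smallskip

Next let $k(z,w):=\ell(z)+\ell(w)-\log|z-w|$, so that $k\geq-\log2$, and write
$N:=\deg\alpha_n$. The discriminant of the minimal polynomial of $\alpha_n$ is
a nonzero integer. Thus $|b_{\alpha_n}|^{2N-2}\prod_{x\neq y}|x-y|\geq1$, where
$(x,y)$ runs over ordered pairs of distinct conjugates. Equivalently,
$\sum_{x\neq y}k(x,y)\leq2N(N-1)h(\alpha_n)$. For $M>0$ it follows that
\[
\iint\min\{k,M\}\,d\mu_n\,d\mu_n\leq2h(\alpha_n)+\frac{M}{\deg\alpha_n}.
\]
The integrand is bounded and continuous. Letting $n\to\infty$ and then
$M\to\infty$, we obtain $I(\mu)+2\int\ell\,d\mu\leq2H$. By \eqref{E:split},
this is the second inequality. \qed

\section{Further discussion}\label{S:further}

Levenberg and Londhe ask in \cite[Section~5]{LL} whether the limit
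$-\log c(\Sigma)$ in \eqref{E:main} can be lowered, and whether \eqref{E:main}
forces $\mu_n\to\mu_\Sigma$. For the circle $\Sigma=\{|z|=1/2\}$, where
$c(\Sigma)=1/2$ and $g(z)=\log^+|2z|$, both answers are negative.

\begin{enumerate}
\item The product of the conjugates of a nonzero algebraic integer $\alpha$ has
modulus at least $1$. Since $g(z)\geq\log|2z|$, we get
$h_\Sigma(\alpha)\geq\log2=-\log c(\Sigma)$.
\smallskip

\item For $n\geq2$, let $\alpha_n$ be a root of the Eisenstein polynomial
\[
S_n(z):=z^{2n+1}+2z^n(4z-1)^n+2(1-z)^n .
\]
The function $\Phi(z):=z(4z-1)/(1-z)$ is a Blaschke product of degree two in
the variable $2z$, so $|\Phi|<1$ inside $\Sigma$ and $|\Phi|>1$ outside. For
$|z|\leq3/5$ we have $|z^2/(1-z)|\leq9/10$, and hence, uniformly there,
\[
\frac{S_n(z)}{2(1-z)^n}=\Phi(z)^n+1+o(1).
\]
Fix $0<\epsilon<1/10$. For large $n$, it follows that $S_n$ has no roots in
$|z|\leq1/2-\epsilon$ and, by Rouch\'e's theorem for holomorphic functions,
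exactly $2n$ roots in $|z|<1/2+\epsilon$. Let $s_n=O(n)$ be their sum and
$\beta_n$ the last root. The coefficients of $z^{2n}$ and $z^{2n-1}$ give
\[
\beta_n+s_n=-2\cdot4^n,\qquad \beta_ns_n+O(n^2)=-2n\,4^{n-1}.
\]
The first relation shows that $h_\Sigma(\alpha_n)\to\log2$, so \eqref{E:main}
holds. The second then shows that $s_n/(2n)\to1/8$. Every weak* limit of
$\{\mu_n\}$ therefore has barycenter $1/8$, whereas $\mu_\Sigma$ has
barycenter $0$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BR}
M.~Baker and R.~Rumely, \emph{Potential theory and dynamics on the Berkovich
projective line}, Math. Surveys Monogr., vol.~159, Amer. Math. Soc., 2010.

\bibitem{BMQS}
J.~Burgos Gil, R.~Menares, B.~Qu and M.~Sombra, \emph{Closing the gap around
the essential minimum of height functions with linear programming},
arXiv:2601.18978.

\bibitem{Fek}
M.~Fekete, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen
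Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. \textbf{17} (1923),
228--249.

\bibitem{FS}
M.~Fekete and G.~Szeg\H{o}, \emph{On algebraic equations with integral
coefficients whose roots belong to a given point set}, Math. Z. \textbf{63}
(1955), 158--172.

\bibitem{Fer}
Le~Baron~O. Ferguson, \emph{Uniform approximation by polynomials with integral
coefficients I}, Pacific J. Math. \textbf{27} (1968), 53--69.

\bibitem{Kak}
S.~Kakeya, \emph{On approximate polynomials}, T\^ohoku Math. J. \textbf{6}
(1914), 182--186.

\bibitem{LL}
N.~Levenberg and M.~Londhe, \emph{Around Fekete's theorem}, arXiv:2404.06446.

\bibitem{Mot}
Th.~Motzkin, \emph{From among $n$ conjugate algebraic integers, $n-1$ can be
approximately given}, Bull. Amer. Math. Soc. \textbf{53} (1947), 156--162.

\bibitem{Oka}
Y.~Okada, \emph{On approximate polynomials with integral coefficients only},
T\^ohoku Math. J. \textbf{23} (1923), 26--35.

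\bibitem{OS}
B.~J. Orloski and N.~Talebizadeh Sardari, \emph{Limiting distributions of
conjugate algebraic integers}, arXiv:2302.02872.

\bibitem{Pr11}
I.~E. Pritsker, \emph{Distribution of algebraic numbers}, J. Reine Angew. Math.
\textbf{657} (2011), 57--80.

\bibitem{QY}
B.~Qu and C.~Yang, \emph{Limit distribution of algebraic integral points on
curves}, arXiv:2609.39505.

\bibitem{Ran}
T.~Ransford, \emph{Potential theory in the complex plane}, London Math. Soc.
Stud. Texts, vol.~28, Cambridge Univ. Press, 1995.

\bibitem{Rum}
R.~Rumely, \emph{On Bilu's equidistribution theorem}, Contemp. Math.
\textbf{237} (1999), 159--166.

\bibitem{ST}
E.~B. Saff and V.~Totik, \emph{Logarithmic potentials with external fields},
Grundlehren Math. Wiss., vol.~316, Springer, 1997.

\bibitem{Ser}
J.-P. Serre, \emph{Distribution asymptotique des valeurs propres des
endomorphismes de Frobenius}, S\'eminaire Bourbaki, Ast\'erisque \textbf{414}
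(2019).

\bibitem{Smi}
A.~Smith, \emph{Algebraic integers with conjugates in a prescribed
distribution}, Ann. of Math. (2) \textbf{200} (2024), 71--122.

\end{thebibliography}

\end{document}
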